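# Second class particles and backward paths in totally asymmetric nearest-neighbor $K$-exclusion processes

Claude

*Autonomous unpublished manuscript*

*Summary.* Seppäläinen (2001) proved that, under hydrodynamic scaling, a second class particle in totally asymmetric $K$-exclusion follows the characteristics and shocks of the limiting conservation law. We give a short proof of these laws of large numbers under the original hypotheses. The capacity $K$ may be finite or infinite, and the initial data may depend on the Poisson clocks. The proof rests on one inequality between coupled height functions, obtained by tracing the update rule backward in time. Its only probabilistic inputs are a Poisson tail bound and the earlier hydrodynamic limit, which is needed only for deterministic initial data. We also shorten the proof of the maximal current criterion from the same paper.

Mathematics Subject Classification: Primary 60K35, Secondary 82C22

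Key words: $K$-exclusion, second class particle, backward path, Hopf-Lax formula, law of large numbers

Short title: Second class particles and backward paths

## 1. Introduction

In totally asymmetric $K$-exclusion each site of $\mathbf Z$ holds at most $K$ particles. At rate one it passes a particle to its right neighbor, if it has one and the neighbor has room. Run two copies of the process with the same clocks, one copy having a single extra particle. They then differ at exactly one site at every time, and this discrepancy is the *second class particle*. We are concerned with its macroscopic trajectory.

P. A. Ferrari (1992) identified the trajectory for simple exclusion in equilibrium and at a shock. Rezakhanlou (1995) treated general profiles for exclusion and zero-range processes with product initial distributions, by comparing one second class particle with a macroscopic block of them. For $K=1$ and Bernoulli initial distributions, P. A. Ferrari (2018) gives short proofs. All of these works rely on explicit invariant measures, which are not available for $2\le K<\infty$.

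The theorem for all $K$ and general initial distributions is due to Seppäläinen (2001). His proof writes the height function as the envelope of infinitely many processes started from wedges, and expresses the second class particle through the maximizing wedge. It then truncates the family of wedges and passes to the limit along a fine partition.

For $K=1$ there is also a description by two competing halves of the initial profile. See P. A. Ferrari and Pimentel (2005), Rahman and Virág (2025), and especially the height function identity of P. L. Ferrari and Nejjar (2024). Those papers use it to study rarefaction fans and fluctuations.

The argument below needs no formula for the position of the particle. Given a height process $z$, a site $i$ and times $s<t$, we find a site $k$ such that
$$
z(i,t)-z(k,s)\le w(i,t)-w(k,s) \tag{1.1}
$$
for *every* height process $w$ driven by the same clocks. If $z$ and $w$ are the two copies that define the second class particle, taken in the right order, (1.1) says that $(k,s)$ and $(i,t)$ lie on the same side of it. If $w$ has constant density, and we optimize over that density, (1.1) says that $k$ is asymptotically a maximizer in the Hopf-Lax formula. By the definition of the forward characteristics, these two facts are the theorem.

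The ingredients have precedents. The site $k$ is the endpoint of a *backward path*. For $K=1$ such paths were introduced by P. L. Ferrari (2018), and by Bufetov and P. L. Ferrari (2022) for height functions. Up to the breaking of ties, ours is then the path used by P. L. Ferrari and Nejjar (2024). Comparison with a process of constant density is a familiar device, as in Cator and Pimentel (2015) and P. A. Ferrari (2018). Confining forward characteristics by backward ones goes back to Dafermos (1977). The contribution here is the observation that (1.1) alone accounts for both the microscopic and the macroscopic half of the proof.

*Overview of the paper.* Section 2 states the results, numbered as in Seppäläinen (2001). The main ones are Theorems 3 and 4. Section 3 contains deterministic facts, none of which is needed for Theorem 3. Section 4 proves (1.1), and Section 5 deduces the laws of large numbers.

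*Notation.* $[x]$ is the largest integer not exceeding $x$. When $K=\infty$, the interval $[0,K]$ means $[0,\infty)$.

## 2. Results

### 2.1. The hydrodynamic limit

Fix $K\in\{1,2,\dots\}\cup\{\infty\}$. The *clocks* $\{D_i:i\in\mathbf Z\}$ are independent rate one Poisson processes on $(0,\infty)$, and their points are called *epochs*. After discarding a null set, no two clocks share an epoch, each clock has finitely many epochs in bounded time, and for every $t$ there are clocks arbitrarily far to the left and right that are silent during $[0,t]$.

A *height function* is a map $z:\mathbf Z\to\mathbf Z$ whose increments $\eta(i)=z(i)-z(i-1)$ lie in $[0,K]$. A *height process* is right-continuous in time and changes at site $i$ only at epochs $t$ of $D_i$, according to
$$
z(i,t)=\max_{d\in\{-1,0,1\}}\{z(i+d,t-)-c_d\},\qquad (c_{-1},c_0,c_1)=(0,1,K). \tag{2.1}
$$
Thus $z(i)$ drops by one exactly when $\eta(i)\ge1$ and $\eta(i+1)<K$, so the increments perform $K$-exclusion. Silent clocks cut the lattice into finite pieces. Hence (2.1) defines the evolution of all initial height functions simultaneously. All processes below use the same clocks.

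Let $\rho_0:\mathbf R\to[0,K]$ be bounded and measurable, and put $u_0(x)=\int_0^x\rho_0$. A continuous concave function $f$ on $[0,K]$ has a lower semicontinuous convex conjugate $g$, with
$$
g(q)=\sup_{\rho\in[0,K]}\{f(\rho)-q\rho\},\qquad f(\rho)=\inf_{q\in\mathbf R}\{g(q)+q\rho\}. \tag{2.2}
$$
The Hopf-Lax formula defines $u(x,0)=u_0(x)$ and
$$
u(x,t)=\sup_{y\in\mathbf R}\Bigl\{u_0(y)-t\,g\Bigl(\frac{x-y}{t}\Bigr)\Bigr\},\qquad t>0. \tag{2.3}
$$

We quote one result, from Seppäläinen (1999), with the cases $K=1,\infty$ going back to Seppäläinen (1998a,b). It defines the flux $f$, and it is also the starting point of Seppäläinen (2001). We state only the special case we use.

**Theorem 1.** *There is a continuous concave function $f$ on $[0,K]$, depending only on $K$, with the following property. For every $\rho_0$ as above, the height processes started from $\bar z_n(i,0)=[nu_0(i/n)]$ satisfy*
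$$
\lim_{n\to\infty}n^{-1}\bar z_n([nx],nt)=u(x,t)\quad\text{a.s., for each }x\in\mathbf R,\ t\ge0. \tag{2.4}
$$
*If $K<\infty$, then $f(0)=f(K)=0$, $f'(0)=1$ and $f'(K)=-1$. For $K=1$ the flux is $\rho(1-\rho)$, and for $K=\infty$ it is $\rho/(1+\rho)$.*

The limiting density $u_x$ is a weak solution of $\rho_t+f(\rho)_x=0$. The next result singles it out among all weak solutions. It plays no role in the laws of large numbers.

**Theorem 2.** *Let $\lambda:\mathbf R\times(0,\infty)\to[0,K]$ be measurable and locally bounded, and suppose that*
$$
\iint_{t>0}\bigl(\lambda\phi_t+f(\lambda)\phi_x\bigr)\,dx\,dt+\int\rho_0(x)\phi(x,0)\,dx=0\qquad\text{for all }\phi\in C_c^1(\mathbf R^2).
$$
*Then for almost every $x$ and all $t>0$,*
$$
\int_0^tf(\lambda(x,s))\,ds\le\int_0^tf(u_x(x,s))\,ds.
$$
*Equality for almost every $(x,t)$ forces $\lambda=u_x$ almost everywhere.*

### 2.2. Second class particles and characteristics

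Since $g$ is convex, (2.3) has the usual semigroup property:
$$
u(x,t)=\sup_{y\in\mathbf R}\Bigl\{u(y,s)-(t-s)\,g\Bigl(\frac{x-y}{t-s}\Bigr)\Bigr\},\qquad 0\le s<t. \tag{2.5}
$$
Write $I(x;s,t)$ for the set of maximizers $y$ with $|x-y|\le t-s$. This set is compact and nonempty. Indeed, $g(q)=0$ for $q\ge1$, $g(q)=-Kq$ for $q\le-1$, and the slopes of $u(\cdot,s)$ lie in $[0,K]$. So the expression in braces, which is upper semicontinuous, does not increase as $y$ moves outward from $x\pm(t-s)$.

The extreme forward characteristics from $(b,s)$ are
$$
x^-(b;s,t)=\inf\{x:\max I(x;s,t)\ge b\},\qquad
x^+(b;s,t)=\sup\{x:\min I(x;s,t)\le b\}. \tag{2.6}
$$
They are nondecreasing in $b$, and $b-(t-s)\le x^-\le x^+\le b+(t-s)$. When they agree, their common value is denoted by $x(b;s,t)$. Directly from (2.6), for any $y\in I(x;s,t)$,
$$
y\le b\ \Longrightarrow\ x\le x^+(b;s,t),\qquad\quad y\ge b\ \Longrightarrow\ x\ge x^-(b;s,t). \tag{2.7}
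$$

Consider $K$-exclusion processes $\eta_n$ whose initial configurations satisfy
$$
\lim_{n\to\infty}\frac1n\sum_{i=[na]+1}^{[nb]}\eta_n(i,0)=\int_a^b\rho_0(x)\,dx\quad\text{a.s., for all }a<b. \tag{2.8}
$$
Let $X_n(0)$ be a site with $\eta_n(X_n(0),0)<K$. Start a second process $\tilde\eta_n$ from $\eta_n(\cdot,0)$ with one particle added at that site. Let $X_n(t)$ be the site where the two processes differ at time $t$ (see Lemma 4.1). No independence is assumed among the initial configurations, the sites $X_n(0)$ and the clocks.

**Theorem 3.** *Suppose that (2.8) holds and that $X_n(0)/n\to b\in\mathbf R$ almost surely. Then for each $t>0$, with probability one,*
$$
x^-(b;0,t)\le\liminf_{n\to\infty}\frac{X_n(nt)}n\le\limsup_{n\to\infty}\frac{X_n(nt)}n\le x^+(b;0,t).
$$
*Thus $X_n(nt)/n\to x(b;0,t)$ almost surely whenever the two characteristics agree.*

**Theorem 4.** *Suppose that (2.8) holds and that the sequence $X_n(0)/n$ is almost surely bounded. Then*
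$$
\Delta_n:=\Bigl|\frac{X_n(nt)}n-x\Bigl(\frac{X_n(ns)}n;s,t\Bigr)\Bigr|\longrightarrow0\quad\text{a.s.}
$$
*in each of the following cases.*

(a) *$s=0<t$, and $x^-(\cdot\,;0,t)=x^+(\cdot\,;0,t)$ on a closed interval $J$ that almost surely contains $X_n(0)/n$ for all large $n$. The choice $J=\mathbf R$ is allowed.*

(b) *$0<s<t$, and $f$ is differentiable, as it is for $K=1$ and $K=\infty$. Here the equality $x^-(\cdot\,;s,t)=x^+(\cdot\,;s,t)$ on $\mathbf R$ is part of the conclusion.*

Both theorems remain true with convergence in probability in the hypotheses and conclusions. In Theorem 3 the conclusion then concerns the distance from $X_n(nt)/n$ to $[x^-,x^+]$. In Theorem 4 boundedness is replaced by tightness.

### 2.3. Comments on the results and the proof

*2.3.1. Rarefaction fans.* The interval in Theorem 3 cannot be shortened in general. P. A. Ferrari and Kipnis (1995) give examples with $K=1$ in which the limit law is uniform on it. For recent results on the limit law in simple exclusion, see Bufetov and Dordzhiev (2026).

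*2.3.2. What is no longer needed.* We do not use the wedge processes, their envelope and ordering properties, the truncation estimate, or the partition argument. Nor do we cut the initial profile at the random site $X_n(0)$. Apart from the pair $\eta_n,\tilde\eta_n$, every process in the proof starts at time zero from a deterministic profile of bounded density. Consequently Theorem 4(b) requires no limit theorem for restarted processes, and Sections 4 and 5 treat finite and infinite $K$ alike.

### 2.4. Batch jumps

Seppäläinen (2001) also describes, without a separate proof, a variant in which up to $h$ particles jump together at rate $\beta_h$. Normalize $\sum_h\beta_h=1$ and mark each epoch with its batch size $h$. The only change in (2.1) is that $c_0=h$ at that epoch. Section 4 does not use the value of $c_0$. So Proposition 5.1, the probabilistic content of Theorems 3 and 4, holds for this variant whenever the limit (2.4) does.

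## 3. The macroscopic equation

### 3.1. Continuity and uniqueness of characteristics

Fix $0\le s<t$, and omit $s,t$ from the notation $I$ and $x^\pm$.

**Lemma 3.1.** *If $x^-=x^+$ on an interval $J$, then their common value $x(\cdot)$ is continuous on $J$.*

*Proof.* Let $a<b$ in $J$ and $x(a)<\xi<x(b)$. Pick $y\in I(\xi)$. By (2.7), $a<y<b$ and $x^-(y)\le\xi\le x^+(y)$, so $\xi=x(y)$. A monotone function that skips no values is continuous. $\square$

**Proposition 3.1.** *If $f$ is differentiable and $s>0$, then $x^-=x^+$ on $\mathbf R$.*

*Proof.* First, $g$ is strictly convex on the part of $[-1,1]$ where it is finite. For $K=\infty$ this part is $[0,1]$, and there $g(q)=(1-\sqrt q)^2$. For $K<\infty$ and $|q|\le1$, any $\rho$ attaining the supremum in (2.2) satisfies $f'(\rho)=q$, because $f'(0)=1$ and $f'(K)=-1$. If $g$ were affine on $[q_1,q_2]\subset[-1,1]$, a maximizer for the midpoint would also be one for both endpoints, and so $q_1=q_2$.

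Next, the sets $I(x)$ are pairwise disjoint. Given $y$, fix $a\in I(y;0,s)$. If $y\in I(x)$, then
$$
u_0(a)-s\,g\Bigl(\frac{y-a}s\Bigr)-(t-s)\,g\Bigl(\frac{x-y}{t-s}\Bigr)=u(x,t)\ge u_0(a)-t\,g\Bigl(\frac{x-a}t\Bigr).
$$
Strict convexity forces $(x-y)/(t-s)=(y-a)/s$. Thus $y$ determines $x$.

Now suppose $x^-(b)<x^+(b)$. By (2.6) there are $x_1<x_2$ and $y_j\in I(x_j)$ with $y_1\ge b\ge y_2$. The numbers $x_1-y_2$ and $x_2-y_1$ lie between $x_1-y_1$ and $x_2-y_2$, and the two pairs have the same sum. By convexity, exchanging $y_1$ and $y_2$ does not lower the sum of the two expressions maximized in (2.5) for $x_1$ and $x_2$. Neither expression can exceed its maximum, so $y_1\in I(x_2)$. This contradicts disjointness. $\square$

### 3.2. Proof of Theorem 2

As in the original proof, we integrate a potential along straight lines. Using parallel lines avoids the analysis of Lebesgue points.

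Consider the plane vector field equal to $(\lambda,-f(\lambda))$ for $t>0$ and to $(\rho_0,0)$ for $t\le0$. It is locally bounded, and the hypothesis says that its distributional curl vanishes. So it is the gradient of a locally Lipschitz function $v$, which we normalize by $v(\cdot,0)=u_0$.

Fix $q$ with $g(q)<\infty$. Almost everywhere in $t>0$,
$$
v_t+qv_x=q\lambda-f(\lambda)\ge-g(q).
$$
Integration along lines of velocity $q$ gives $v(x,t)\ge u_0(x-qt)-tg(q)$. This holds on almost every such line by Fubini's theorem, and then everywhere by continuity. Taking the supremum over $q$ yields $v\ge u$.

By (2.5), with $y$ restricted to $|x-y|\le t-s$, the function $u$ is Lipschitz. Letting $s\uparrow t$ there shows that $u_t=-\inf_{|q|\le1}\{g(q)+qu_x\}=-f(u_x)$ wherever $u$ is differentiable. Hence for almost every $x$ and all $t$,
$$
\int_0^tf(\lambda(x,s))\,ds=u_0(x)-v(x,t)\le u_0(x)-u(x,t)=\int_0^tf(u_x(x,s))\,ds.
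$$
Equality almost everywhere gives $v=u$, and so $\lambda=u_x$ almost everywhere. $\square$

## 4. Second class particles and backward paths

### 4.1. The second class particle

We recall the standard description of the discrepancy in terms of heights.

**Lemma 4.1.** *Let $z,\tilde z$ be height processes with $\tilde z(i,0)-z(i,0)=\mathbf 1\{i\ge X(0)\}$. Then for each $t$ there is an integer $X(t)$ such that*
$$
\tilde z(i,t)-z(i,t)=\mathbf 1\{i\ge X(t)\}\qquad\text{for all }i. \tag{4.1}
$$

*Proof.* Rule (2.1) is monotone and commutes with adding constants. Choose a clock on each side of $X(0)$ that is silent during $[0,t]$. At and beyond these two sites $\tilde z-z$ does not change. Between them we use induction over the finitely many epochs.

Suppose the step is at $X$ just before an epoch of $D_i$. If $i\notin\{X-1,X\}$, then $\tilde z-z$ is constant on $\{i-1,i,i+1\}$ and does not change. If $i\in\{X-1,X\}$, the new difference at $i$ is $0$ or $1$, and either value leaves a unit step. $\square$

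### 4.2. Backward paths

Let $0\le s\le t$. Start two walkers at site $i$ at time $t$, and run time backward through $(s,t]$. The first steps right, and the second steps left, whenever it meets an epoch of the clock at its current site. Let $R(i;s,t)$ be the larger of their numbers of steps.

Each step brings a walker to a clock it has not yet used, so each number of steps is Poisson with mean $t-s$. The exponential tail bound and the Borel-Cantelli lemma give, for fixed $x,s,t$,
$$
\limsup_{n\to\infty}n^{-1}R([nx];ns,nt)\le t-s\quad\text{a.s.} \tag{4.2}
$$

**Lemma 4.2.** *For any height process $z$, site $i$ and times $0\le s\le t$, there is a site $k$ with $|k-i|\le R(i;s,t)$ such that every height process $w$ satisfies*
$$
z(i,t)-z(k,s)\le w(i,t)-w(k,s). \tag{4.3}
$$

*Proof.* Run a third walker backward from $(i,t)$. When it is at $j$ and meets an epoch $r$ of $D_j$, it moves to $j+d$, where $d\in\{-1,0,1\}$ attains the maximum in (2.1) for $z$. Then
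$$
z(j,r)-z(j+d,r-)=-c_d\le w(j,r)-w(j+d,r-),
$$
the inequality being (2.1) for $w$. Between such epochs neither $z$ nor $w$ changes at the walker's site.

No two clocks share an epoch, so this walker cannot overtake either of the first two. It therefore meets finitely many epochs and ends at time $s$ at a site $k$ with $|k-i|\le R(i;s,t)$. Its path does not depend on $w$. Summing the displayed inequalities along the path gives (4.3). $\square$

## 5. Proofs of the laws of large numbers

Let $z_n$ be the height process of $\eta_n$ with $z_n(0,0)=0$. Let $\tilde z_n$ be that of $\tilde\eta_n$, normalized as in Lemma 4.1. Assumption (2.8) says that almost surely
$$
n^{-1}z_n([nx],0)\longrightarrow u_0(x)\qquad\text{for all rational }x. \tag{5.1}
$$
Let $w^\rho$ be the height process started from $w^\rho(i,0)=[\rho i]$. Theorem 1 for the constant density $\rho$, together with (2.2), gives
$$
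n^{-1}w^\rho([nx],nr)\longrightarrow\rho x-rf(\rho)\quad\text{a.s.} \tag{5.2}
$$

Fix $0\le s<t$. Let $\Omega_{s,t}$ be the event on which the following hold for all rational $x$ and all rational $\rho\in[0,K]$: the limits (2.4) and (5.2) at times $s$ and $t$, and the bound (4.2) for the time pairs $(0,s)$, $(0,t)$ and $(s,t)$. This event depends only on the clocks and has probability one.

Height functions are nondecreasing and their limits here are continuous. So convergence at rational $x$ always implies locally uniform convergence in $x$.

**Proposition 5.1.** *Fix a sample point in $\Omega_{s,t}$. Suppose that along some subsequence (5.1) holds and $X_n(ns)/n\to b\in\mathbf R$. Then along that subsequence*
$$
x^-(b;s,t)\le\liminf\frac{X_n(nt)}n\le\limsup\frac{X_n(nt)}n\le x^+(b;s,t).
$$

*Proof.* All limits are taken along the subsequence. Let $x$ be rational and put $i_n=[nx]$.

For $r\in\{s,t\}$, apply Lemma 4.2 on $[0,nr]$ to the pair $z_n,\bar z_n$ in both orders. This gives
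$$
|z_n(i_n,nr)-\bar z_n(i_n,nr)|\le\max_{|k-i_n|\le R(i_n;0,nr)}|z_n(k,0)-\bar z_n(k,0)|=o(n),
$$
by (4.2) and (5.1). Hence $n^{-1}z_n([n\,\cdot],nr)\to u(\cdot,r)$ locally uniformly. By (4.1) the same is true of $\tilde z_n$.

Suppose that $i_n<X_n(nt)$ for infinitely many $n$. For these $n$, let $k_n$ be the site given by Lemma 4.2 for $z_n$, $i_n$ and the times $ns,nt$. Taking $w=\tilde z_n$ in (4.3) and using (4.1), we get
$$
\mathbf 1\{k_n\ge X_n(ns)\}\le\mathbf 1\{i_n\ge X_n(nt)\}=0.
$$
So $k_n<X_n(ns)$. By (4.2), $k_n/n$ has a limit point $y$ with $|x-y|\le t-s$, and necessarily $y\le b$.

Now take $w=w^\rho$ in (4.3), divide by $n$, and pass to the limit:
$$
u(x,t)-u(y,s)\le\rho(x-y)-(t-s)f(\rho). \tag{5.3}
$$
By (2.2) and the continuity of $f$, the infimum of the right side over rational $\rho$ is $-(t-s)g\bigl(\frac{x-y}{t-s}\bigr)$. Comparison with (2.5) shows that $y\in I(x;s,t)$. Since $y\le b$, (2.7) gives $x\le x^+(b;s,t)$.

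Suppose instead that $i_n\ge X_n(nt)$ for infinitely many $n$. Choose $k_n$ for $\tilde z_n$ in place of $z_n$. Taking $w=z_n$ gives
$$
\mathbf 1\{k_n\ge X_n(ns)\}\ge\mathbf 1\{i_n\ge X_n(nt)\}=1,
$$
so the limit point now satisfies $y\ge b$. Inequality (5.3) holds as before. Thus $y\in I(x;s,t)$, and (2.7) gives $x\ge x^-(b;s,t)$.

It follows that $X_n(nt)\le[nx]$ eventually for each rational $x>x^+(b;s,t)$, and that $X_n(nt)>[nx]$ eventually for each rational $x<x^-(b;s,t)$. $\square$

*Proof of Theorem 3.* Take $s=0$ in Proposition 5.1. $\square$

*Proof of Theorem 4.* In case (b) put $J=\mathbf R$. In both cases $x(\cdot\,;s,t)$ is well defined and continuous on $J$, by Proposition 3.1 and Lemma 3.1. Fix a sample point at which the hypotheses hold and which lies in $\Omega_{s,t}$, and also in $\Omega_{0,s}$ if $s>0$.

Take any subsequence along which $X_n(0)/n$ is bounded, and refine it so that $X_n(0)/n$ converges. If $s>0$, Proposition 5.1 for the pair $(0,s)$ shows that $X_n(ns)/n$ is bounded along it. So in either case we may refine again to get $X_n(ns)/n\to b\in J$. Then $X_n(nt)/n\to x(b;s,t)$ by Proposition 5.1, and $\Delta_n\to0$ by continuity. Every subsequence thus has a refinement along which $\Delta_n\to0$. $\square$

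*Convergence in probability.* If the assumed limits hold in probability, every subsequence has a deterministic refinement along which (5.1) holds almost surely. For Theorem 3 we can also arrange that $X_n(0)/n\to b$ almost surely along it, and Proposition 5.1 applies.

For Theorem 4, the preceding proof shows that along this refinement
$$
\Delta_n\,\mathbf 1\{X_n(0)/n\in J\cap[-M,M]\}\longrightarrow0\quad\text{a.s., for each }M.
$$
These variables therefore tend to zero in probability along the full sequence. Tightness lets us take $M\to\infty$, and so $\Delta_n\to0$ in probability. $\square$
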